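\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.8cm,right=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\jr}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Optimal Alphabet Sizes for Sharp Inequalities between $f$-divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guntuboyina, Saha and Schiebinger showed that an $f$-divergence can be optimized, subject to $m$ constraints on other $f$-divergences, over an alphabet of $m+2$ points. For minimization they assumed that the constraint divergences are bounded. We remove this assumption and lower the alphabet size to $\min(m+2,\kappa+1)$, where $\kappa$ counts the oscillations of combinations of the generators. The joint range of $m$ divergences obeys a similar bound, and never needs more than $m+1$ points. The bound is optimal: every family of generators with continuous, locally independent second derivatives attains it after a common reweighting. For bounded divergences with independent analytic generators, and for all power and R\'enyi divergences, we determine the least alphabet size exactly. In the latter case two points suffice for maximization and three for minimization, whatever the number of constraints, and the joint range of $m$ orders needs exactly $\lceil m/2\rceil+1$ points.
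\end{abstract}

\section{Introduction}

Ten R\'enyi divergences between two probability measures are known to lie below given levels. How large a sample space must be searched to find the greatest possible value of an eleventh? The theorem of Guntuboyina, Saha and Schiebinger~\cite{GSS} gives twelve points. We shall see that two are enough. If instead the ten divergences lie above given levels and the eleventh is to be minimized, that theorem does not apply in general, and we shall see that three points are enough. Both facts come from one bound that holds for all $f$-divergences.

Let $f:(0,\infty)\to\R$ be convex with $f(1)=0$, and put $f(0):=\lim_{x\downarrow0}f(x)$ and $f'(\infty):=\lim_{x\to\infty}f(x)/x$. The divergence generated by $f$ is
\[
D_f(P\|Q):=\int_{q>0}f(p/q)\,dQ+f'(\infty)P\{q=0\},
\]
where $p,q$ are densities of $P,Q$. It is called \emph{finite} if it is bounded, that is, if $f(0)+f'(\infty)<\infty$. For real numbers $D_1,\dots,D_m\ge0$, the best bounds on $D_f$ in terms of $D_{f_1},\dots,D_{f_m}$ are
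\begin{align*}
A(D_1,\dots,D_m)&:=\sup\{D_f(P\|Q):D_{f_i}(P\|Q)\le D_i\text{ for all }i\},\\
B(D_1,\dots,D_m)&:=\inf\{D_f(P\|Q):D_{f_i}(P\|Q)\ge D_i\text{ for all }i\},
\end{align*}
where the sample space is arbitrary and $\inf\emptyset=\infty$. The joint range $\jr(f_1,\dots,f_m)$ consists of the vectors in $\R^m$ of the form $(D_{f_i}(P\|Q))_{i\le m}$. Let $\Ps_n$ be the set of probability measures on $\{1,\dots,n\}$. We write $A_n$, $B_n$ and $\jr_n$ when $P$ and $Q$ are restricted to $\Ps_n$.

The main theorem of~\cite{GSS} states that $A=A_{m+2}$, and that $B=B_{m+2}$ if all the $D_{f_i}$ are finite. The case of $B$ in which $D_f$ and some $D_{f_i}$ are both non-finite is left open there, and tightness is shown for $m=1$. For joint ranges, Harremo\"es and Vajda~\cite{HV} proved $\jr=\jr_4$ when $m=2$. They remarked in~\cite{HVconf} that they knew no example in which $\jr_3$ fails to be convex. The extension $\jr=\jr_{m+2}$ is~\cite[Theorem 4.1]{GSS}. Smaller alphabets are known in special cases, notably for constraints on total variation and other primitive divergences~\cite{Gil,RW,GSS} and on triangular discrimination~\cite{Nish}. Most recently, Sason~\cite{Sason} studied the Kullback--Leibler divergence under constraints on the two chi-squared divergences. He showed that its maximum is attained on two points, while its infimum requires three.

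There are related results for general moment problems. Bounds of the type $m+2$, and their tightness for general payoff functions, are known in constrained information design~\cite{DS,BTZ}. For Chebyshev systems, the Markov--Krein theory roughly halves the number of atoms~\cite{KS}; see~\cite{DM} for its use in optimal design. Di Dio and Schm\"udgen~\cite{dDS} bound the number of atoms through the zeros of nonnegative functions.

Our bound needs no finiteness, smoothness or Chebyshev assumption. It also takes account of the \emph{direction} of each constraint, which is why it can stay bounded as $m$ grows. It settles the open case of $B$, and it shows that $\jr=\jr_3$ for any two divergences.

Section~\ref{sec:main} states the bound and its converse. The bound is proved in Section~\ref{sec:proof}, where the main step is a fixed point argument. Section~\ref{sec:rem} proves the converse and an exact formula for analytic generators. Section~\ref{sec:app} treats power divergences and other standard examples.

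\section{Main Result}\label{sec:main}

We handle the three problems together. A \emph{system} is a list of divergences $D_{f_1},\dots,D_{f_d}$, each with a relation $\bowtie_i\in\{\ge,\le,=\}$. A pair $(P',Q')$ \emph{dominates} $(P,Q)$ if
\[
D_{f_i}(P'\|Q')\bowtie_i D_{f_i}(P\|Q)\qquad\text{for }i=1,\dots,d.
\]
The \emph{alphabet size} $N$ of the system is the least $n$ such that every pair at which the $d$ divergences have finite values is dominated by a pair in $\Ps_n$. The cone of multipliers of the system is
\[
\Lambda:=\{\lambda\in\R^d:\ \lambda_i\ge0\text{ if $\bowtie_i$ is $\ge$},\ \ \lambda_i\le0\text{ if $\bowtie_i$ is $\le$}\}.
\]

Let $g$ be a difference of convex functions on $(0,\infty)$, with right derivative $g'$. Its number of \emph{rises} $r(g)$ is the supremum of all $k\ge0$ for which there are points $x_1<\dots<x_{2k}$ with
\begin{equation}\label{zig}
g'(x_1)<g'(x_2)>g'(x_3)<\dots>g'(x_{2k-1})<g'(x_{2k}).
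\end{equation}
Let $\Pi_k$ denote the alternating sign pattern $+,-,\dots,-,+$ with $k$ plus signs. A function \emph{displays} $\Pi_k$ if it takes these strict signs at $2k-1$ increasing points. For $g\in C^2$, we have $r(g)\ge k$ exactly when $g''$ displays $\Pi_k$. Define
\[
\kappa:=\sup_{\lambda\in\Lambda}r(\lambda_1f_1+\dots+\lambda_df_d)\in\{0,1,\dots,\infty\}.
\]
The system of $A$ is $f,f_1,\dots,f_m$ with relations $\ge,\le,\dots,\le$. The system of $B$ has the opposite relations. The system of $\jr$ is $f_1,\dots,f_m$ with equalities. Their values of $\kappa$ are written $\kappa_A$, $\kappa_B$ and $\kappa_{\jr}$.

\begin{theorem}\label{main}
Every system satisfies
\begin{equation}\label{bound}
N\le1+\min(d,\kappa).
\end{equation}
Moreover, for arbitrary divergences, finite or not, and all $D_1,\dots,D_m\ge0$,
\begin{align}
A(D_1,\dots,D_m)&=A_n(D_1,\dots,D_m)&&\text{for }n=\min(m+2,\kappa_A+1),\label{mA}\\
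B(D_1,\dots,D_m)&=B_n(D_1,\dots,D_m)&&\text{for }n=\min(m+2,\kappa_B+1),\label{mB}\\
\jr(f_1,\dots,f_m)&=\jr_n(f_1,\dots,f_m)&&\text{for }n=\min(m+1,\kappa_{\jr}+1).\label{mR}
\end{align}
\end{theorem}

Suppose that the generators are $C^2$ and that $w$ is a positive continuous function on $(0,\infty)$. The system \emph{reweighted} by $w$ has the same relations, and generators with second derivatives $wf_1'',\dots,wf_d''$. Reweighting changes neither $d$ nor $\kappa$.

\begin{theorem}\label{conv}
Let $f_1,\dots,f_d$ be $C^2$, with second derivatives that are linearly independent on every open interval. For any choice of relations, some reweighting of the system consists of finite divergences and has $N=1+\min(d,\kappa)$.
\end{theorem}

For each such system, therefore, \eqref{bound} is the best bound that depends only on the ratios $f_1'':\dots:f_d''$. The theorem also implies that the numbers $m+2$, $m+2$ and $m+1$ in \eqref{mA}--\eqref{mR} are optimal for every $m$ (Corollary~\ref{allm}).

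\section{Proof of the Main Result}\label{sec:proof}

\subsection{Symmetric Representation}

Subtracting a multiple of $x-1$ from a generator changes neither the divergence nor $\kappa$. We may thus assume that all generators are nonnegative. Put
\[
x(t):=\frac{1+t}{1-t},\qquad \phi_f(t):=(1-t)f(x(t))\qquad\text{for }-1<t<1,
\]
and set $\phi_f(-1):=2f(0)$ and $\phi_f(1):=2f'(\infty)$. Then $\phi_f:[-1,1]\to[0,\infty]$ is convex and continuous, finite on $(-1,1)$, and zero at $0$.

For a compact set $Z\subseteq[-1,1]$, let $\M(Z)$ be the set of probability measures on $Z$ with mean zero. Let $\M_n(Z)$ consist of those supported on at most $n$ points. Both sets are compact in the weak topology. We omit $Z$ when it is $[-1,1]$.

The densities of $P$ and $Q$ with respect to $(P+Q)/2$ have the form $1+\tau$ and $1-\tau$. The law $\mu$ of $\tau$ under $(P+Q)/2$ lies in $\M$, and
\[
D_f(P\|Q)=\int\phi_f\,d\mu=:D_f(\mu).
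\]
Conversely, each $\mu\in\M$ arises from the pair $dP=(1+t)\,d\mu$, $dQ=(1-t)\,d\mu$. Pairs in $\Ps_n$ give exactly the measures in $\M_n$. We work with measures from now on.

Write $\phi:=(\phi_{f_1},\dots,\phi_{f_d})$ and $\Phi(\mu):=\int\phi\,d\mu$. When $\Phi(\mu)$ and $\Phi(\nu)$ are finite, $\nu$ dominates $\mu$ if and only if
\begin{equation}\label{dom}
\lambda\cdot\Phi(\nu)\ge\lambda\cdot\Phi(\mu)\qquad\text{for all }\lambda\in\Lambda.
\end{equation}

We use two classical facts. First, the mean of an integrable random vector with values in $S\subseteq\R^k$ lies in the convex hull of $S$~\cite{Richter}. Second, if $S$ is connected, every point of its convex hull is a convex combination of $k$ points of $S$. This is the Fenchel--Bunt theorem~\cite[Theorem 18]{Egg}.

\begin{lemma}\label{fb}
If $\mu\in\M$ and $\Phi(\mu)$ is finite, then $\Phi(\mu)=\Phi(\nu)$ for some $\nu\in\M_{d+1}$.
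\end{lemma}
\begin{proof}
The set $I$ on which $\phi$ is finite is an interval, $\phi$ is continuous on $I$, and $\mu(I)=1$. Apply the two facts to the connected set $\{(t,\phi(t)):t\in I\}\subseteq\R^{d+1}$ and the mean vector $(0,\Phi(\mu))$.
\end{proof}

\begin{remark}
This is the argument of~\cite[Theorem 4.1]{GSS}, credited there to a referee, in a different coordinate. With the coordinate $p/q$, one extra point is spent on the set $\{q=0\}$. The resulting bound $d+2$ is described as tight in~\cite[Section 4.2]{GSS}, but the lemma shows that the extra point is never needed.
\end{remark}

\subsection{Reduction to Contact Sets}

A \emph{window} is a compact interval $W\subseteq[-1,1]$ that has $0$ in its interior and on which $\phi$ is finite. Fix a window $W$. The map $\Phi$ is continuous on $\M(W)$. A \emph{contact set} for $\lambda\in\Lambda$ is a set
\[
Z=\{t\in W:\lambda\cdot\phi(t)=\ell(t)\},
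\]
where $\ell$ is affine and $\ell\ge\lambda\cdot\phi$ on $W$. The purpose of this subsection is to prove the following result.

\begin{theorem}\label{contact}
Suppose that every contact set has at most $n$ connected components. Then every $\mu\in\M(W)$ is dominated by a member of $\M_n(W)$.
\end{theorem}

Lagrange duality alone does not give this. A contact set may contain intervals, and merging the mass in such an interval can violate the constraints. With equality constraints, $\Phi(\mu)$ may also be an interior point of the range, so that no nonzero multiplier supports it. We deal with both difficulties through the following theorem.

\begin{theorem}[Eilenberg--Montgomery~\cite{EM}]\label{em}
Let $X$ be a nonempty compact convex subset of a Hilbert space. Let $F$ assign to each $z\in X$ a nonempty contractible set $F(z)\subseteq X$, and suppose that $F$ has closed graph. Then $z\in F(z)$ for some $z\in X$.
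\end{theorem}

The result in~\cite{EM} is more general: it allows any acyclic compact absolute neighborhood retract $X$ and acyclic values. Two lemmas prepare its application.

\begin{lemma}\label{max}
For each $\lambda\in\Lambda$ there is a contact set $Z_\lambda$ such that $\M(Z_\lambda)$ is the set of maximizers of $\lambda\cdot\Phi$ over $\M(W)$.
\end{lemma}
\begin{proof}
For $s\in W$, let $H(s)$ be the maximum of $\int\lambda\cdot\phi\,d\nu$ over probability measures $\nu$ on $W$ with mean $s$. The function $H$ is finite and concave, and $H\ge\lambda\cdot\phi$. Since $0$ is interior to $W$, there is an affine $\ell\ge H$ with $\ell(0)=H(0)$. For $\nu\in\M(W)$ we have
\[
H(0)-\lambda\cdot\Phi(\nu)=\int(\ell-\lambda\cdot\phi)\,d\nu.
\]
This vanishes exactly when $\nu$ is carried by the contact set of $\ell$.
\end{proof}

\begin{lemma}\label{contr}
If a compact set $Z\subseteq[-1,1]$ has at most $n$ components and $\M(Z)\neq\emptyset$, then $\M_n(Z)$ is nonempty and contractible.
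\end{lemma}
\begin{proof}
The components $Z_j$ are compact intervals, possibly points. For $\nu\in\M(Z)$ with $\nu(Z_j)>0$, let $b_j(\nu)$ be the conditional mean of $\nu$ on $Z_j$. For $0\le\theta\le1$, let $S_\theta\nu$ be the image of $\nu$ under the map that sends $t\in Z_j$ to $(1-\theta)t+\theta b_j(\nu)$. Then $S_0$ is the identity, each $S_\theta$ maps $\M_n(Z)$ into itself, and $S_1$ maps all of $\M(Z)$ into $\M_n(Z)$.

The map $(\theta,\nu)\mapsto S_\theta\nu$ is continuous. Indeed, for a continuous function $\xi$ on $Z$,
\[
\int\xi\,d(S_\theta\nu)=\sum_j\int_{Z_j}\xi\big((1-\theta)t+\theta b_j(\nu)\big)\,d\nu(t).
\]
Each $Z_j$ is open and closed in $Z$, so the restriction of $\nu$ to $Z_j$ depends continuously on $\nu$. At a measure with $\nu(Z_j)>0$, the function $b_j$ is continuous, and hence so is the $j$th term. At a measure with $\nu(Z_j)=0$, that term is continuous because it is bounded by $\max|\xi|$ times the mass of $Z_j$.

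Fix $\nu_*\in\M(Z)$. The homotopy $S_\theta\nu$, followed by the homotopy $S_1((1-\theta)\nu+\theta\nu_*)$, contracts $\M_n(Z)$ within itself to the point $S_1\nu_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contact}]
We adapt the price adjustment argument of equilibrium theory~\cite{Debreu}. Let $C$ be the intersection of $\Lambda$ with the closed unit ball, and let $\pi$ be the Euclidean projection onto $C$. The map $\nu\mapsto(2^{-j}\int t^j\,d\nu)_{j\ge1}$ is affine, continuous and injective on $\M(W)$. It identifies $X:=C\times\M(W)$ with a compact convex subset of a Hilbert space. Define
\[
F(\lambda,\nu):=\big\{\pi\big(\lambda+\Phi(\mu)-\Phi(\nu)\big)\big\}\times\M_n(Z_\lambda).
\]
The values of $F$ are nonempty and contractible by Lemmas~\ref{max} and~\ref{contr}. Its graph is closed because
\[
\M_n(Z_\lambda)=\{\nu'\in\M_n(W):\lambda\cdot\Phi(\nu')\ge\lambda\cdot\Phi(\mu')\text{ for all }\mu'\in\M(W)\}.
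\]
By Theorem~\ref{em}, $F$ has a fixed point $(\lambda,\nu)$. Then $\nu\in\M_n(W)$, and for every $\lambda'\in C$,
\[
\lambda'\cdot\big(\Phi(\mu)-\Phi(\nu)\big)\le\lambda\cdot\big(\Phi(\mu)-\Phi(\nu)\big)\le0.
\]
The first inequality holds because $\lambda$ is the projection of $\lambda+\Phi(\mu)-\Phi(\nu)$ onto $C$. The second holds because $\nu$ maximizes $\lambda\cdot\Phi$. This proves~\eqref{dom}.
\end{proof}

\subsection{Counting Components}

\begin{lemma}\label{count}
A contact set for $\lambda$ has at most $1+r(\sum_i\lambda_if_i)$ components.
\end{lemma}
\begin{proof}
Suppose that the contact set $Z$ of $\ell$ has at least $k+1$ components. Then there are $k$ disjoint open intervals that miss $Z$ and have their endpoints in $Z$. Let $J_1,\dots,J_k\subseteq(0,\infty)$ be their images under $t\mapsto x(t)$, listed from left to right. Write $\ell(t)=a(1-t)+b(1+t)$ and $g(x):=\sum_i\lambda_if_i(x)-a-bx$, so that
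\[
\lambda\cdot\phi(t)-\ell(t)=(1-t)g(x(t)).
\]
Thus $g<0$ on $J_j$, and $g$ tends to $0$ at each finite endpoint of $J_j$. Only $J_k$ can be unbounded, and in that case $g(x)/x\to0$ as $x\to\infty$.

The function $g$ is locally Lipschitz and tends to $0$ at the left endpoint of $J_j$. Hence $g'(y_j)<0$ for some $y_j\in J_j$. If $J_j$ is bounded, then $g'(z_j)>0$ for some $z_j>y_j$ in $J_j$. If $J_k$ is unbounded, there is still $z_k>y_k$ with $g'(z_k)>g'(y_k)$, since otherwise $\limsup g(x)/x\le g'(y_k)<0$. The points $y_1<z_1<\dots<y_k<z_k$ satisfy~\eqref{zig}. Therefore $k\le r(g)=r(\sum_i\lambda_if_i)$.
\end{proof}

\subsection{Completion of the Proof}\label{sec:complete}

Lemma~\ref{fb} gives $N\le d+1$. The measure $\nu$ that it produces is carried by a window, namely the convex hull of its support and $[-1/2,1/2]$. If $\kappa<\infty$, Theorem~\ref{contact} and Lemma~\ref{count} show that $\nu$ is dominated by a member of $\M_{\kappa+1}$. This proves \eqref{bound} and~\eqref{mR}.

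For \eqref{mA} and~\eqref{mB} we must also allow divergences to take the value $\infty$. Let $\mu^\theta$ be the image of $\mu$ under $t\mapsto\theta t$, where $0<\theta<1$. Every divergence has a finite value at $\mu^\theta$. By monotone convergence, this value increases to the value at $\mu$ as $\theta\uparrow1$.

Let $n$ be as in~\eqref{mA}. If $\mu$ is feasible for $A$, then so is $\mu^\theta$, and~\eqref{bound} gives $A_n\ge D_f(\mu^\theta)$. Letting $\theta\uparrow1$ proves~\eqref{mA}.

Now let $n$ be as in~\eqref{mB}, and let $\mu$ be feasible for $B$ with $D_f(\mu)<\infty$. We must show that $B_n\le D_f(\mu)$. Put $\beta:=(\delta_{-1}+\delta_1)/2$ and $I:=\{i:D_i>0\}$. Constraints outside $I$ always hold. By convexity, $D_i\le D_{f_i}(\mu)\le D_{f_i}(\beta)$.

Suppose first that $D_i=D_{f_i}(\beta)$ for some $i\in I$. Then $\phi_{f_i}$ is finite on $[-1,1]$ and not affine, so it lies strictly below its chord on $(-1,1)$. This forces $\mu=\beta$. Since $f_i$ is not affine, $\kappa_B\ge1$ and $n\ge2$. Hence $\mu\in\M_n$, as needed.

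Otherwise, fix $\theta_0<1$ such that $D_{f_i}(\beta^{\theta_0})>D_i$ for all $i\in I$. For each $\epsilon\in(0,1)$, the measure $(1-\epsilon)\mu^\theta+\epsilon\beta^{\theta_0}$ is feasible when $\theta$ is close to $1$, and its divergences have finite values. By~\eqref{bound},
\[
B_n\le(1-\epsilon)D_f(\mu)+\epsilon D_f(\beta^{\theta_0}).
\]
Letting $\epsilon\downarrow0$ completes the proof of Theorem~\ref{main}. \qed

\begin{remark}\label{attain}
If all the divergences are finite, the alphabet size of the system of $A$ is exactly the least $n$ for which $A_n$ and $A$ agree everywhere. One direction is clear. For the other, given $\mu$, take $D_i=D_{f_i}(\mu)$. The supremum defining $A_n$ is attained by compactness, and if it equals $A$, a maximizer dominates $\mu$. The same holds for $B$.
\end{remark}

\section{Remarks and Extensions}\label{sec:rem}

\subsection{Stronger Version}\label{sec:strong}

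Restricting to a window amounts to prescribing lower and upper bounds on $p/q$. Let $N_W$ be the least $n$ such that every member of $\M(W)$ is dominated by a member of $\M_n(W)$. The proof of Lemma~\ref{fb} works with $W$ in place of $I$, so $N_W\le1+\min(d,\kappa)$. Bounds on the likelihood ratio therefore cost no extra points.

The result for $A$ also extends to infinitely many constraints: if $\kappa_A\le k$ for every finite subfamily, then $A=A_{k+1}$. To see this, take a feasible $\mu$ and $W=[-\theta,\theta]$. For each finite subfamily, the members of $\M_{k+1}(W)$ that dominate $\mu^\theta$ form a nonempty compact set. These sets have the finite intersection property, and so have a common member. Now let $\theta\uparrow1$.

\subsection{Tightness}

For $\mu\in\M$ and $u\in\R$, put
\[
K_\mu(u):=\frac12\Big(\int|t-u|\,d\mu(t)-|u|\Big).
\]
This function is nonnegative, $1$-Lipschitz and zero outside $(-1,1)$. Its distributional second derivative is $\mu-\delta_0$, so it determines $\mu$. For $f\in C^2$, Taylor's formula at $0$ and Tonelli's theorem give
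\begin{equation}\label{taylor}
D_f(\mu)=\int_{-1}^1K_\mu(u)\,\phi_f''(u)\,du,\qquad \phi_f''(u)=\frac{4f''(x(u))}{(1-u)^3}.
\end{equation}
This is the usual integral representation of $f$-divergences~\cite{LV}, written in our coordinate.

\begin{proof}[Proof of Theorem~\ref{conv}]
Let $k:=\min(d,\kappa)$. If $k=0$, take $w(x(u))=1/(1+|\phi''(u)|)$. Assume that $k\ge1$. By Theorem~\ref{main}, it is enough to find a reweighting with finite divergences for which some $\mu$ is dominated by no member of $\M_k$. We first use a discrete weight and then smooth it.

\emph{Choice of points.} Choose $\lambda\in\Lambda$ and
\[
-1=t_0<u_1<t_1<\dots<t_{k-1}<u_k<t_k=1
\]
such that $\sigma:=\lambda\cdot\phi''$ is positive at $u_1,\dots,u_k$ and negative at $t_1,\dots,t_{k-1}$. After a small perturbation within $\Lambda$, all coordinates of $\lambda$ are nonzero. Put $\gamma:=\phi''/\sigma$ near these points, and let
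\[
e_j:=\gamma(u_j)-\gamma(t_j)\qquad\text{for }1\le j\le k-1.
\]
We can make these vectors linearly independent by moving $u_1,\dots,u_{k-1}$ slightly, in that order. Indeed, it suffices that $\phi''(u_j)$ avoid the span of $\gamma(t_j),e_1,\dots,e_{j-1}$. This span has dimension at most $j<d$, and by hypothesis $\phi''$ is not confined to a proper subspace on any interval.

\emph{A discrete weight.} Let $T_j$ be the tent function supported on $[t_{j-1},t_j]$, with peak at $u_j$ and slope $-1$ on $[u_j,t_j]$. For a small $\eta>0$, put
\[
h:=-\sum_{j=1}^k\eta^jT_j.
\]
On $[-1,1]$ we have $h\le0$, with equality exactly at $t_0,\dots,t_k$. The signed measure $h''$ on $(-1,1)$ consists of positive atoms at the $u_j$ and negative atoms at $t_1,\dots,t_{k-1}$. Hence $\omega:=h''/\sigma$ is a positive measure. Define
\[
\Psi(\nu):=\int K_\nu\,\phi''\,d\omega=\int K_\nu\,\gamma\,dh''.
\]
Since $\lambda\cdot\gamma=1$, we have $\lambda\cdot\Psi(\nu)=\int h\,d\nu-h(0)$.

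Fix $\mu\in\M$ with support exactly $\{t_0,\dots,t_k\}$. We claim that, for small $\eta$, the only $\nu\in\M$ with $\Psi_i(\nu)\bowtie_i\Psi_i(\mu)$ for all $i$ is $\mu$ itself. For such a $\nu$, the numbers $\lambda_i(\Psi_i(\nu)-\Psi_i(\mu))$ are nonnegative and their sum is $\int h\,d\nu\le0$. So $\Psi(\nu)=\Psi(\mu)$, and $\nu$ is carried by $\{t_0,\dots,t_k\}$. It follows that
\[
K_\nu-K_\mu=\sum_{j=1}^{k-1}c_jL_j,
\]
where $L_j$ is the tent function supported on $[t_{j-1},t_{j+1}]$ with peak value $1$ at $t_j$. Therefore $\sum_jc_jV_j=0$, where $V_j:=\int L_j\gamma\,dh''$.

Only $T_j$ and $T_{j+1}$ contribute to $V_j$. The measure $-T_j''$ has mass $(t_j-t_{j-1})/(u_j-t_{j-1})=1/L_j(u_j)$ at $u_j$ and mass $-1$ at $t_j$, while $L_j(t_{j-1})=0$. Thus
\[
V_j=\eta^j\big(e_j+O(\eta)\big).
\]
Fix $\eta$ so small that the $V_j$ are linearly independent. Then all the $c_j$ vanish and $\nu=\mu$, which proves the claim.

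\emph{Smoothing.} For large $l$, let $\omega_l$ be the convolution of $\omega$ with a continuous probability density supported in $[-1/l,1/l]$. Define
\[
w_l(x(u)):=\omega_l(u)+\frac1{l(1+|\phi''(u)|)}.
\]
By~\eqref{taylor}, the divergences reweighted by $w_l$ are finite. They converge to the coordinates of $\Psi$ uniformly on $\M$, because the functions $K_\nu$ are uniformly bounded and uniformly Lipschitz. Suppose that for every large $l$ some $\nu_l\in\M_k$ dominated $\mu$ in the reweighted system. As $\Psi$ is continuous, a limit point $\nu\in\M_k$ would satisfy $\Psi_i(\nu)\bowtie_i\Psi_i(\mu)$ for all $i$. This contradicts the claim, since $\mu$ has $k+1$ atoms.
\end{proof}

\begin{corollary}\label{allm}
For every $m\ge1$, each of the identities $A=A_{m+1}$, $B=B_{m+1}$ and $\jr(f_1,\dots,f_m)=\jr_m(f_1,\dots,f_m)$ fails for some finite divergences.
\end{corollary}
\begin{proof}
Take $f''(x)=x(2+\sin x)$ and $f_i''(x)=x^i$ for $1\le i\le m$. These functions are analytic and linearly independent. Since $f''-2f_1''=x\sin x$, we have $\kappa_A=\kappa_B=\infty$. Theorem~\ref{conv} and Remark~\ref{attain} give the first two assertions. With equalities, the same $m+1$ generators give a joint range that needs $m+2$ points. The remaining case of one divergence is clear, since $\jr_1=\{0\}$.
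\end{proof}

\subsection{The Exact Alphabet Size for Analytic Generators}

Theorem~\ref{conv} concerns the worst reweighting of a system. For analytic generators, the alphabet size of the system itself can be read from the shape of its range. Fix a window $W$, and suppose that all relations are inequalities. Then $\Lambda$ is an orthant, and $\nu$ dominates $\mu$ exactly when $\Phi(\nu)-\Phi(\mu)\in\Lambda$. Call a point $y$ of the compact convex set $R:=\Phi(\M(W))$ \emph{efficient} if $R\cap(y+\Lambda)=\{y\}$. Let $\rho$ be the largest dimension of a convex set of efficient points.

\begin{theorem}\label{exact}
Let $f_1,\dots,f_d$ be real analytic, with linearly independent second derivatives. Suppose that all relations are inequalities and that at least one is $\ge$. Then $N_W=\rho+2$.
\end{theorem}
\begin{proof}
Given $\mu\in\M(W)$, maximize a linear functional from the interior of $\Lambda$ over $R\cap(\Phi(\mu)+\Lambda)$. A maximizer $y$ is efficient. Write $y=\Phi(\nu)$, where $\nu\in\M(W)$ has as few atoms $t_1,\dots,t_k$ as possible. The vectors $(1,t_j,\phi(t_j))$ are linearly independent, since otherwise we could move the weights along a linear dependence until one vanished.

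If $k\ge3$, the members of $\M(W)$ with exactly these atoms are therefore mapped by $\Phi$ onto a relatively open convex set $S\ni y$ of dimension $k-2$. For each $z\in S$ we can write $y=\theta z+(1-\theta)z'$ with $z'\in S$ and $0<\theta<1$. An improvement of $z$ would improve $y$, so $z$ is efficient. Hence $k\le\rho+2$, and $N_W\le\rho+2$.

For the reverse inequality, note that each $f_i$ is strictly convex and some relation is $\ge$. So $\delta_0$ dominates no other measure, and $N_W\ge2$. Assume that $\rho\ge1$. Let $S$ be a convex set of efficient points of dimension $\rho$, and let $y$ lie in its relative interior. Separating $R$ from the interior of $y+\Lambda$ gives a nonzero $\lambda\in\Lambda$ whose maximum over $R$ is attained at $y$, and hence throughout $S$.

By Lemma~\ref{max}, every member of $\M(W)$ with image in $S$ is carried by $Z_\lambda$. This set is countable, because $\lambda\cdot\phi$ is analytic and not affine on $(-1,1)$. For each $E\subseteq Z_\lambda$ with at most $\rho+1$ points, $\M(E)$ has dimension at most $\rho-1$. The countably many sets $\Phi(\M(E))$ thus cannot cover $S$. A point of $S$ that they miss is efficient, so a measure representing it is dominated by no member of $\M_{\rho+1}(W)$.
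\end{proof}

For finite divergences we may take $W=[-1,1]$. By Remark~\ref{attain}, $\rho+2$ is then the least alphabet size that computes $A$, or $B$, at all constraint levels. In particular, binary pairs suffice exactly when the efficient boundary contains no line segment. We do not have an exact formula for every individual system. For non-analytic generators, and for non-finite divergences without a window, our general result is the upper bound~\eqref{bound}. The next section gives the exact value for power divergences, whether finite or not.

\section{Applications and Special Cases}\label{sec:app}

\subsection{Power and R\'enyi Divergences}

The power divergence of order $\alpha\in\R$ has $f''(x)=x^{\alpha-2}$. Up to constant factors, the orders $-1,0,\frac12,1,2$ give the reverse chi-squared, reverse Kullback--Leibler, squared Hellinger, Kullback--Leibler and chi-squared divergences. The R\'enyi divergence of order $\alpha\in(0,\infty)$ is an increasing function of the power divergence of that order, so the results below apply to it too.

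Consider a system of power divergences of orders $\alpha_1<\dots<\alpha_d$. A \emph{$k$-chain} is a sequence of indices $i_1<\dots<i_{2k-1}$ whose relations are $\ge$ or $=$ at the odd positions, and $\le$ or $=$ at the even positions. Let $k^*$ be the largest $k$ for which a $k$-chain exists, with $k^*=0$ if there is none.

\begin{theorem}\label{power}
For power divergences of distinct orders, $N=k^*+1$. Moreover, if $k^*\ge1$, no measure $\mu\notin\M_{k^*}$ with finite $\Phi(\mu)$ is dominated by a member of $\M_{k^*}$, even one at which some divergences are infinite.
\end{theorem}
\begin{proof}
Write $G_\lambda(x):=\sum_i\lambda_ix^{\alpha_i-2}$. We use Descartes' rule for real exponents~\cite[Part V]{PS}: if $\lambda\ne0$, the number of positive zeros of $G_\lambda$, counted with multiplicity, is at most the number of sign changes of $\lambda$. Near $0$, the function $G_\lambda$ has the sign of the first nonzero coordinate of $\lambda$.

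Suppose that $\lambda\in\Lambda$ and that $G_\lambda$ displays $\Pi_k$. Then $\lambda$ has at least $2k-2$ sign changes. If it has more, its signs contain $\Pi_k$ as a subsequence. If it has exactly $2k-2$, then $G_\lambda$ has no zeros besides those forced by the pattern. It is then positive near $0$, and again the signs of $\lambda$ contain $\Pi_k$. In both cases there is a $k$-chain. Thus $\kappa\le k^*$, and Theorem~\ref{main} gives $N\le k^*+1$.

The reverse inequality is trivial if $k^*=0$, and otherwise follows from the second assertion. Put $k:=k^*\ge1$, and suppose that $\nu\in\M_k$ dominates $\mu\ne\nu$, where $\Phi(\mu)$ is finite. The function $\Delta:=K_\nu-K_\mu$ is not identically zero and vanishes outside $(-1,1)$. Since $\Delta''=\nu-\mu$, it is concave on every open interval that contains no atom of $\nu$. If $\Delta$ displayed $\Pi_k$, the $k$ points with positive sign would cut $\R$ into $k+1$ open intervals, on none of which $\Delta$ is concave. This is impossible, because $\nu$ has at most $k$ atoms.

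Consequently there are points $z_1<\dots<z_v$, with $v\ge0$, that cut $(-1,1)$ into intervals on which $\Delta$ has alternating weak signs $\epsilon_0,\dots,\epsilon_v$ and does not vanish identically. At most $k-1$ of these signs are $+$. Hence $(-\epsilon_0,\dots,-\epsilon_v)$ is a subsequence of $\Pi_k$. Let $j_0<\dots<j_v$ be the corresponding indices of a $k$-chain.

Choose $\lambda\ne0$, supported on these $v+1$ indices, such that $G_\lambda$ vanishes at $x(z_1),\dots,x(z_v)$. By Descartes' rule, these zeros are simple, there are no others, and $\lambda_{j_0},\dots,\lambda_{j_v}$ are nonzero with alternating signs. Replace $\lambda$ by $-\lambda$ if necessary, so that $\lambda_{j_0}$ has sign $-\epsilon_0$. Then $\lambda\in\Lambda$, and the sign of $G_\lambda(x(u))$ is opposite to that of $\Delta(u)$ on each interval. Therefore
\[
\int_{-1}^1\Delta(u)\,\lambda\cdot\phi''(u)\,du<0.
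\]
On the other hand, for each $i$ with $\lambda_i\neq0$, formula~\eqref{taylor} and domination give
\[
\int_{-1}^1\Delta(u)\,\lambda_i\phi_{f_i}''(u)\,du=\lambda_i\big(D_{f_i}(\nu)-D_{f_i}(\mu)\big)\in[0,\infty].
\]
Summing over $i$ yields a contradiction.
\end{proof}

\begin{corollary}\label{renyi}
For power divergences of distinct orders and every $m\ge1$, the following hold.
\begin{enumerate}
\item $A=A_2$.
\item $B=B_3$. The functions $B$ and $B_2$ agree everywhere if and only if the order of $D_f$ does not lie between two constraint orders.
\item $\jr(f_1,\dots,f_m)=\jr_n(f_1,\dots,f_m)$ if and only if $n\ge\lceil m/2\rceil+1$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $k^*=1$ for $A$ and $k^*=\lceil m/2\rceil$ for $\jr$. For $B$, we have $k^*=2$ if the order of $D_f$ lies between two constraint orders, and $k^*=1$ otherwise. Since $\kappa\le k^*$, Theorems~\ref{main} and~\ref{power} give everything except $B\ne B_2$ when $k^*=2$.

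The functions $1,t,\phi_f,\phi_{f_1},\dots,\phi_{f_m}$ are linearly independent. Choose $\mu\in\M$ with a finite support in $(-1,1)$ on which they remain independent, and put $D_i:=D_{f_i}(\mu)$. A small change of the weights within $\M$ lowers $D_f$ and fixes every $D_{f_i}$, so $B<D_f(\mu)$. As $\mu\notin\M_2$, Theorem~\ref{power} gives $B_2\ge D_f(\mu)$.
\end{proof}

The alphabet sizes found by Sason~\cite{Sason} correspond to objective order $1$ and constraint orders $-1$ and $2$. The count in the third part is the one that the theory of Chebyshev systems~\cite{KS} leads one to expect. The first two parts depend on the constraints being one-sided. By Section~\ref{sec:strong}, the first part remains true when an upper bound is imposed at every order in an infinite set.

\subsection{Primitive Divergences and Other Objectives}

A \emph{primitive} divergence has generator $\min(1,s)-\min(x,s)$ for some $s>0$. Total variation is the case $s=1$.

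\begin{theorem}\label{mixed}
Let $f\in C^2$ with $f''>0$. Suppose that $l$ of the constraint divergences are primitive, and that each of the others has a $C^2$ generator for which $f_i''/f''$ is a convex function of $\log x$. Then $A=A_{l+2}$ and $B=B_{l+3}$, whatever the value of $m$.
\end{theorem}
\begin{proof}
Write a combination of the generators with multipliers in $\Lambda$ as $g=g_0+g_1$, where $g_1$ collects the primitive terms. Suppose that $g$ satisfies~\eqref{zig}. At most $l$ of the intervals $(x_j,x_{j+1}]$ contain a kink of $g_1$. In each of the others, $g_0''$ takes the sign $(-1)^{j-1}$. Deleting one term from $\Pi_k$ leaves a sequence that contains $\Pi_{k-1}$, so $k\le r(g_0)+l$.

For the system of $A$, the ratio $g_0''/f''$ is concave in $\log x$ and cannot display $\Pi_2$. For the system of $B$, it is convex in $\log x$ and cannot display $\Pi_3$. Thus $\kappa_A\le l+1$ and $\kappa_B\le l+2$, and Theorem~\ref{main} applies.
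\end{proof}

The hypothesis holds when the non-primitive constraints are power divergences and the objective is a power divergence, the capacitory discrimination ($f''(x)=1/(x(1+x))$, twice the Jensen--Shannon divergence) or the triangular discrimination ($f''(x)=8/(1+x)^3$). In each case $f_i''/f''$ is a positive combination of powers of $x$.

\begin{remark}
Two special cases discussed in~\cite{GSS} also follow by counting rises. If all $m$ constraints of $B$ are primitive, each rise must contain one of their kinks. Hence $\kappa_B\le m$ for every objective, which recovers $B=B_{m+1}$ from~\cite[Theorem 5.1]{GSS}. If capacitory discrimination is minimized under a constraint on triangular discrimination, the relevant second derivatives have the sign of the concave function $8ax-b(1+x)^2$, with $a,b\ge0$. Hence $\kappa_B=1$ and $B=B_2$, as conjectured in~\cite[Section 6.2]{GSS}. Binary lower bounds for symmetric divergences under this constraint were obtained earlier by Nishiyama~\cite{Nish}.
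\end{remark}

\end{document}
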